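# Saturation scale and Froissart coefficient from the impact-parameter dependent BK equation with next-to-leading order resummation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The CGC/saturation model of Refs. [1,2] describes the combined HERA data using a postulated impact-parameter profile of the saturation momentum and an approximate leading-twist solution of the Balitsky-Kovchegov (BK) equation. We replace both inputs, at high energy, by a theorem. We treat the fixed-coupling BK equation with the full dipole kernel, full impact-parameter dependence, next-to-leading order rapidity shifts and a cutoff on large dipoles. We find the leading behavior of $\ln Q_s^2(Y,b)$ across the proton and of $\ln(1-N)$ throughout the saturation region. The dipole cross-section grows as $Y^2$, with a coefficient fixed by a self-adjoint spectral problem. Under an explicit condition, met by the fitted parameters, the answer has a closed form. The postulated profile is then only its tangent at $b=0$. The results are asymptotic, and no new fit is made.

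## 1. Introduction

The Color Glass Condensate (CGC)/saturation approach reduces small-$x$ scattering to a dipole amplitude governed by the BK equation [3]. Garrido, Roa and Guevara [1] (see also [2]) describe HERA data with a four-parameter model of this amplitude. They combine the leading-twist, next-to-leading order (NLO) solution of Ref. [4] with the ansatz $Q_s^2\propto e^{\lambda Y}(mb\,K_1(mb))^{1/\bar\gamma}$. The Froissart bound is thus built into the model and is not derived from evolution in the impact parameter $b$.

The closest analytical work is that of Ferreiro, Iancu, Itakura and McLerran [5]. Treating the leading order (LO) evolution as local in $b$, they obtained a Froissart coefficient and the limiting forms of $Q_s$ near the center and near the edge. The massless kernel, however, violates the bound [6]. Confining kernels have been studied numerically [7,8] and by approximate analytical methods [9]. The approach to unitarity is known for a homogeneous target, at LO [10] and with NLO resummation [11]. We know of no derivation with controlled errors for the non-linear $b$-dependent equation.

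We give such a derivation here. It shows exactly when the coefficient of Ref. [5] is right and what replaces it otherwise. It also extends the result to the resummed equation and generalizes the laws of Refs. [10,11] to all $b$.

The proof uses Mueller's dipole cascade [12] and first-moment ideas from branching random walks [13], including the path constraints that arise in inhomogeneous walks [14]. The geometry resembles that of fronts accelerated by a line of fast diffusion [15], with the largest dipoles playing the role of the line.

## 2. Inclusive and Exclusive Processes

Let $Y=\ln(x_0/x)$. The dipole cross-section and the diffractive slope at fixed dipole size are

$$\sigma_{\rm dip}(r,Y)=2\int d^2b\,N,\qquad B_D(r,Y)=\frac{\int d^2b\,b^2N}{2\int d^2b\,N}.\tag{2.1}$$

The structure function is

$$F_2=\frac{Q^2}{4\pi^2\alpha_{\rm e.m.}}\int d^2r\,P(r)\,\sigma_{\rm dip}(r,Y),\qquad P(r)\underset{r\to0}{\simeq}\frac{N_c\alpha_{\rm e.m.}\sum_fe_f^2}{3\pi^2r^2}.\tag{2.2}$$

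Here $P$ is the squared photon wave function, summed over the transverse and longitudinal parts and integrated over the momentum fraction. As in Ref. [8], only dipoles smaller than a confinement length $a$ contribute. We set $a=1$ except where it is shown.

## 3. CGC/saturation dipole model

### 3.1 $q\bar q$ dipole-proton scattering amplitude

A dipole $g=(\boldsymbol x,\boldsymbol y)$ has vector $\boldsymbol r=\boldsymbol x-\boldsymbol y$ and center $\boldsymbol b$, and we put $\rho=\ln(1/r^2)$. It splits into $g_1=(\boldsymbol x,\boldsymbol z)$ and $g_2=(\boldsymbol z,\boldsymbol y)$, of sizes $r_1$ and $r_2$. The equation for $S=1-N$ is

$$\partial_YS(g,Y)=\int d^2z\,K\,\big[S(g_1,Y-\delta_1)\,S(g_2,Y-\delta_2)-S(g,Y)\big],\tag{3.1}$$

$$K=\frac{\bar\alpha_S}{2\pi}\frac{r^2}{r_1^2r_2^2}\,w,\qquad \delta_i=\vartheta\max\Big\{0,\ln\frac{r^2}{r_i^2}\Big\}.$$

The factor $w$ is $1$ if $r,r_1,r_2<1$ and $0$ otherwise, as in Eq. (11) of Ref. [8]. The choice $\vartheta=0$ gives the LO equation. The choice $\vartheta=1$ resums the NLO double logarithms [11,16].

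Following Ref. [16], we take $N=N_{\rm in}$ for $Y\le0$. We assume:

- $0\le N_{\rm in}\le1-c$ for some $c>0$;
- $N_{\rm in}\le C_{\gamma,\mu}\,r^{2\gamma}e^{-\mu b}$ for all $\gamma<1$ and $\mu<m$;
- $N_{\rm in}\ge c_J\,e^{-mb}$ for $r$ in any compact interval $J\subset(0,1)$.

An example is $N_{\rm in}=1-\exp[-r^2Q_0^2\,mbK_1(mb)]$, which has the profile of Ref. [1].

To define the singular integral, we remove splittings in which the shortest of $r,r_1,r_2$ is less than $\epsilon$ times the longest. The splitting rate is then bounded and the solution is unique. Our estimates hold for $Y\le\Lambda$ once $\epsilon<\epsilon(\Lambda)$, with constants independent of $\epsilon$ and $\Lambda$. They therefore hold for every limit of the solutions as $\epsilon\to0$.

### 3.2 Impact parameter dependence of the saturation scale

Two exponents enter. The first describes motion in dipole size. Let

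$$\chi(\gamma,\omega)=2\psi(1)-\psi(\gamma+\vartheta\omega)-\psi(1-\gamma),\qquad
\omega_0=2\bar\alpha_S\Big[\psi(1)-\psi\Big(\frac{1+\vartheta\omega_0}{2}\Big)\Big].\tag{3.2}$$

The second equation defines the intercept $\omega_0>0$, and $\vartheta\omega_0<1$.

For $\omega\ge\omega_0$, let $\gamma(\omega)$ be the largest root in $(0,1)$ of $\bar\alpha_S\chi(\gamma,\omega)=\omega$. This function is increasing and concave, because $\chi$ is jointly convex, and it has infinite slope at $\omega_0$. The usual saturation exponent $\lambda=\min\omega/\gamma(\omega)$ is therefore attained at some $\omega_c>\omega_0$. We write $\gamma_c=\gamma(\omega_c)$.

The second exponent describes motion in $b$. Fix a unit vector $\boldsymbol e$, write $[dr]=d^2r/r^2$, and define

$$k(\boldsymbol r,\boldsymbol r')=\frac{\bar\alpha_S}{\pi}\frac{w\,rr'}{|\boldsymbol r-\boldsymbol r'|^2}\Big(\frac{r_<}{r_>}\Big)^{\vartheta\omega}\cosh\frac{\mu\,\boldsymbol e\cdot(\boldsymbol r-\boldsymbol r')}{2},$$

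$$V(\boldsymbol r)=\int[dr']\Big\{k-\frac{\bar\alpha_S}{\pi}\frac{w\,r^2r'^2}{|\boldsymbol r-\boldsymbol r'|^2\,(r'^2+|\boldsymbol r-\boldsymbol r'|^2)}\Big\}-\omega,$$

$$E(\omega,\mu)=\sup_{\int[dr]\varphi^2=1}\Big\{\int[dr]\,V\varphi^2-\frac12\iint[dr][dr']\,k\,\big(\varphi(\boldsymbol r)-\varphi(\boldsymbol r')\big)^2\Big\}.\tag{3.3}$$

Here $r_<$ and $r_>$ are the smaller and larger of $r,r'<1$, and $w$ refers to the sides $r,r',|\boldsymbol r-\boldsymbol r'|$. For $\omega\ge\omega_0$ set

$$\mu(\omega)=\max\{\mu\ge0:E(\omega,\mu)\le0\},\quad \mu_m=\min\{\mu(\omega),m\},\quad
\hat\mu(\omega)=\omega\sup_{\omega'\ge\omega}\frac{\mu_m(\omega')}{\omega'}.\tag{3.4}$$

The linear equation involves only $\mu_m$. The passage to $\hat\mu$ comes from the constraint $N\le1$.

We will show that a dipole saturates at the rapidity

$$T(\rho,b)=\sup_{\omega\ge\omega_0}\frac{\gamma(\omega)\rho+\hat\mu(\omega)b}{\omega}.\tag{3.5}$$

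Equivalently, $\ln(a^2Q_s^2)=\rho_s(Y,b)+o(Y)$ for $b<vY$, where

$$\rho_s(Y,b)=\inf_{\omega\ge\omega_0}\frac{\omega Y-\hat\mu(\omega)b}{\gamma(\omega)},\qquad v=\inf_{\omega\ge\omega_0}\frac{\omega}{\mu_m(\omega)}.\tag{3.6}$$

## 4. Analytical results and discussion

**Theorem.** *Let $N$ solve Eq. (3.1) under the assumptions of Section 3.1.*

*(a) If $\omega>\omega_0$, $0<\gamma<\gamma(\omega)$ and $0\le\mu<\hat\mu(\omega)$, then for all dipoles and all $Y\ge0$,*

$$N\le C(1+Y)^2\,r^{2\gamma}e^{\omega Y-\mu b}.\tag{4.1}$$

*(b) As $Y\to\infty$, uniformly in $b$ and in $r\le1/2$,*

$$-\ln(1-N)=\Phi+o(Y^2),\qquad \Phi=\bar\alpha_S\int_0^\infty du\,\big[Y-\vartheta u-T(\rho+u,b)\big]_+ .\tag{4.2}$$

*In particular, for each $\nu>0$, $N\to0$ where $T\ge(1+\nu)Y$ and $N\to1$ where $T\le(1-\nu)Y$.*

**Corollary 1.** *At fixed $r\le1/2$ and fixed $Q^2$, up to factors $1+o(1)$,*

$$\sigma_{\rm dip}=2\pi v^2Y^2,\qquad B_D=\frac{v^2Y^2}{4},\qquad F_2=\frac{N_cQ^2\sum_fe_f^2}{6\pi^3}\,Y^3\int_{b<v}d^2b\,\rho_s(1,b).\tag{4.3}$$

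**Corollary 2.** *We have $v\ge\omega_0/m$, with equality if and only if $m\le\mu(\omega_0)$. In that case $\hat\mu\equiv m$, so $T$, $\rho_s$ and $v$ are given by the digamma function alone. The threshold $\mu(\omega_0)$ is finite, and $m\le\mu(\omega_0)$ holds whenever*

$$\cosh\frac{ma}{2}\le1+\frac{\omega_0(1-\vartheta\omega_0)}{4\bar\alpha_S}.\tag{4.4}$$

At LO the right side of (4.4) is $1+\ln2$, which allows $ma\le2.23$. For $\vartheta=1$ and $\bar\alpha_S\le0.14$, the value $\psi(1)-\psi(5/8)\approx0.8755$ gives $\omega_0<1/4$, and (4.4) allows $ma\le1.57$. The fits of Ref. [1] have $\bar\alpha_S\le0.11$ and $m\le0.5412$ GeV. With $a=2.86\ {\rm GeV}^{-1}$ from Ref. [8], both satisfy the condition.

| | Form used in Ref. [1] | Eq. (3.1), $m\le\mu(\omega_0)$ | Eq. (3.1), any $m$ |
|---|---|---|---|
| $\ln(a^2Q_s^2)$ | $\lambda Y-mb/\gamma_c$ | $\min_\omega(\omega Y-mb)/\gamma(\omega)$ | Eq. (3.6) |
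| Black disk radius | $\omega_cY/m$ | $\omega_0Y/m$ | $vY$ |
| $-\ln(1-N)$ | linear in $\ln(r^2Q_s^2)$ | $\Phi$ | $\Phi$ |

*Table 1. Leading high-energy behavior. To compare functional forms, we give the ansatz of Ref. [1] the exponents $\lambda$ and $\bar\gamma=\gamma_c$ of the full kernel.*

In the regime of Corollary 2, the ansatz amounts to fixing $\omega=\omega_c$ in Eq. (3.6). This is optimal only at $b=0$. The ansatz overestimates the asymptotic cross-section by $(\omega_c/\omega_0)^2$, which at LO is $(3.06/2.77)^2\approx1.22$.

At LO this regime agrees with the local approximation of Ref. [5]. For $m>\mu(\omega_0)$ the coefficient of Ref. [5] is too small. At $b=0$, Eq. (4.2) gives $\Phi=\bar\alpha_S(\lambda Y-\rho)_+^2/[2\lambda(1+\vartheta\lambda)]$, the law of Refs. [10,11].

The rest of this section contains the proofs. The letters $c$ and $C$ denote positive constants.

### 4.1 The dipole cascade

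Let dipoles split independently with rate density $K$ in an auxiliary time $s$, and let $Z_s$ be the population at time $s$. Each dipole $j$ carries a used rapidity $\eta_j$. It is inherited from the parent, jumps by $\delta_i$ at birth and otherwise grows at unit rate.

Stop every line of descent, at the latest when $\eta\ge Y$. Conditioning on successive splittings in Eq. (3.1) gives

$$S(g,Y)=\mathbb E\prod_{j\ \rm stopped}S(j,Y-\eta_j).\tag{4.5}$$

Hence $N(g,Y)\le\mathbb E\sum_jN(j,Y-\eta_j)$, while dropping factors bounds $N$ from below. First moments obey

$$\mathbb E\sum_{j\in Z_s}e^{-\omega\eta_j}f(j)=e^{s\mathcal L_\omega}f,\qquad
\mathcal L_\omega f=\int d^2z\,K\Big[\sum_{i=1,2}e^{-\omega\delta_i}f(g_i)-f(g)\Big]-\omega f.$$

**Lemma 1.**

*(i) Let $f=r^{2\gamma}e^{\mu\boldsymbol e\cdot\boldsymbol b}$, with $0<\gamma<1$ and $\gamma+\vartheta\omega>0$. Then, uniformly as $\epsilon\to0$,*

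$$\mathcal L_\omega f=\big[\bar\alpha_S\chi(\gamma,\omega)-\omega+O(r^{1-\gamma})+o(1)\big]f.$$

*(ii) For $\omega\ge0$, the action of $\mathcal L_\omega$ on $r^{1-\vartheta\omega}e^{\mu\boldsymbol e\cdot\boldsymbol b}\varphi(\boldsymbol r)$ is $\varphi\mapsto A_\epsilon\varphi$, with $A_\epsilon$ self-adjoint in $L^2([dr])$. As $\epsilon\to0$, $e^{sA_\epsilon}\to e^{sA}$ strongly, uniformly for bounded $s$. The top of the spectrum of $A$ is $E(\omega,\mu)$.*

*(iii) Let $\mathcal A\subset Z_s$ consist of dipoles with $r_j\ge cr$, $\eta_j\le Y$ and $N(j,Y-\eta_j)\ge q$. If $\mathbb E|\mathcal A|\ge M>0$, then*

$$N(g,Y)\ge\min\{Mq/2,\,p\},\tag{4.6}$$

*where $p>0$ depends only on $s,c,M$. The same holds after averaging over $g$.*

*Proof.* (i) First drop the cutoffs and set $\mu=0$. With $\zeta=\boldsymbol r_1/\boldsymbol r$ in complex notation, the angular average of $|1-\zeta|^{-2}$ is $|1-|\zeta|^2|^{-1}$. The absolutely convergent integral then equals

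$$\bar\alpha_S\int_0^1dy\,\frac{y^{\gamma+\vartheta\omega-1}+y^{-\gamma}-2}{1-y}=\bar\alpha_S\chi(\gamma,\omega).$$

The two cutoffs remove $O(r^{2-2\gamma})$ and $o(1)$. The daughter's center moves by $r|1-\zeta|/2\le1/2$, so the exponential changes by a relative amount $O((r|1-\zeta|)^{1-\gamma})$. This correction is integrable.

(ii) A daughter with vector $\boldsymbol r'$ is displaced by $\pm(\boldsymbol r-\boldsymbol r')/2$, which gives the hyperbolic cosine. Also $e^{-\omega\delta}=(r'/r)^{\vartheta\omega}(r_</r_>)^{\vartheta\omega}$. In the virtual term use $(r_1r_2)^{-2}=(r_1^{-2}+r_2^{-2})/(r_1^2+r_2^2)$. The quadratic form of $A_\epsilon$ is then the one in Eq. (3.3), with the cutoff $\epsilon$ inserted.

The integrand of $V$ is dominated by an integrable function of $\zeta$ alone. So $V$ is bounded and $V_\epsilon\to V$ uniformly. The double integral increases as $\epsilon\downarrow0$, and its limit is finite for smooth $\varphi$ of compact support.

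An increasing family of closed non-negative forms with a densely defined limit converges in the strong resolvent sense [17]. Since the $A_\epsilon$ are uniformly bounded above, the semigroups converge.

(iii) A splitting changes $W=\sum_jr_j^{1/2}$ by an amount $\Delta$ with $\int K|\Delta|\le Cr_j^{1/2}$ and $\int K\Delta^2\le Cr_j$. Gronwall's inequality gives $\mathbb EW_s^2\le e^{Cs}r$, so $\mathbb E|\mathcal A|^2$ is bounded. Now use $1-(1-q)^n\ge nq-n^2q^2/2$ for small $q$, and monotonicity in $q$ otherwise. ∎

We record the properties of $\mu(\omega)$. The supremum in (3.3) may be taken over $\varphi\ge0$. The form then depends on the parameters only through $\iint(k-k|_{\omega=\mu=0})\varphi\varphi'-\omega$. Thus $E$ is convex and lower semicontinuous. It decreases in $\omega$, increases in $\mu\ge0$, and diverges as $\mu\to\infty$.

For $0\le\omega<\omega_0$, broad trial functions of $\rho$ supported at large $\rho$ give

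$$E\ge\bar\alpha_S\chi\big(\tfrac{1-\vartheta\omega}2,\omega\big)-\omega>0.$$

The direct computation in Section 4.5 gives $E(\omega_0,\mu)\le0$ for small $\mu>0$. Hence $\mu(\omega)$ is positive, finite, continuous, non-decreasing and concave on $[\omega_0,\infty)$.

Next, label a splitting by $u=\ln(r^2/\min(r_1,r_2)^2)$. In scale-invariant coordinates, the splittings along the line of larger daughters form a Poisson process, some of whose points the cutoffs reject. Its intensity is $\bar\alpha_S\,ds\,du/(1-e^{-u})$ for $u>\ln4$, and the remaining splittings have finite total rate. A splitting with large $u$ changes $\rho$, $\boldsymbol b$ and $\eta$ on this line by $O(e^{-u/2})$.

**Lemma 2.** *Fix compact intervals $J,J'\subset(0,1)$ and a distance $D$. Suppose $r\in J$ and $|\boldsymbol b'-\boldsymbol b|\le D$. A stopping rule selects a descendant with $\eta\le C$ and center within $1$ of $\boldsymbol b'$, whose vector has density at least $c$ on the sizes in $J'$.*

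*Proof.* Choose $r_0$ small compared with $\min J$, $\min J'$ and $1-\max J'$. Split off a dipole of size $r_0$, move it to $\boldsymbol b'$ through a bounded number of equilateral triangles, and split it once more into the range $J'$. All sides stay away from $0$ and $1$. So these splittings occur in unit time, within a fixed tolerance, with probability bounded below, and the last one has density bounded below.

Forbidding all other splittings with $u\le u_1$ costs a constant factor. Those with $u>u_1$ have expected total effect $O(e^{-u_1/2})$. For large fixed $u_1$, this effect is within the tolerance with probability at least $1/2$. ∎

The same argument gives two more facts. Over any bounded time, a dipole stays nearly unchanged with probability bounded below. A dipole with $r\le1/4$ produces in unit time, by one splitting, a dipole with size in $I=[1/4,1/2]$ with probability at least $cr^2$.

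### 4.2 The dilute region

We prove part (a). Take $\boldsymbol e=-\boldsymbol b/b$, so that $e^{-\mu b_j}\le e^{\mu\boldsymbol e\cdot\boldsymbol b_j}$ for every descendant, with equality for $g$ itself.

**Large dipoles.** Let $\omega\ge\omega_0$ and $\mu<\mu_m(\omega)$, and put $f=r^{3/2}e^{\mu\boldsymbol e\cdot\boldsymbol b}$. Then $N_{\rm in}\le Cf$ and $\mathcal L_0f\le Cf$. Every unstopped dipole satisfies $1\le e^{\omega(Y-\eta_j)}$. Equation (4.5) and Dynkin's formula give

$$N(g,Y)\le Cf+Ce^{\omega Y}\int_0^Yds\,e^{s\mathcal L_\omega}f.\tag{4.7}$$

In Lemma 1(ii), $f$ corresponds to $h=r^{1/2+\vartheta\omega}\in L^2\cap L^\infty$. Since $E\le0$, we have $\|e^{sA_\epsilon}h\|_2\le2\|h\|_2$ for $s\le\Lambda$ and small $\epsilon$.

To make this bound pointwise, let $B$ be the part of the kernel $k$ with $|\boldsymbol r-\boldsymbol r'|>\beta r$. It is uniformly square integrable in $[dr']$, so $B$ maps $L^2$ to $L^\infty$. The daughters with $r'<r$ alone give $B1\ge c\ln(1/\beta)$.

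For small fixed $\beta$, therefore, $(A_\epsilon-B)1\le0$. Since $A_\epsilon-B$ has a non-negative off-diagonal kernel, it generates a contraction on $L^\infty$. Duhamel's formula gives $\|e^{sA_\epsilon}h\|_\infty\le C(1+s)$. Thus, for any fixed $r_*>0$,

$$N\le C(1+Y)^2e^{\omega Y-\mu b}\qquad(r\ge r_*).\tag{4.8}$$

Since $N\le N^\theta$ for $0<\theta\le1$, we may multiply both $\omega$ and $\mu$ in this bound by $\theta$. Hence (4.8) holds for every $\mu<\hat\mu(\omega)$.

**Small dipoles.** It suffices to take $\gamma$ just below $\gamma(\omega)$, so that $\bar\alpha_S\chi(\gamma,\omega)<\omega$. By Lemma 1(i), $f=r^{2\gamma}e^{\mu\boldsymbol e\cdot\boldsymbol b}$ satisfies $\mathcal L_\omega f\le0$ for $r$ below some $r_*$.

Stop each line when $r\ge r_*$ or $\eta\ge Y$. Then $\sum_je^{-\omega\eta_j}f(j)$ is a supermartingale. By (4.8), the lines stopped with $\eta<Y$ contribute at most $C(1+Y)^2e^{\omega Y}f(g)$ to $N$. The others contribute at most $C(1+Y)e^{\omega Y}f(g)$, by Dynkin's formula as in (4.7). This proves (4.1). ∎

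### 4.3 Reaching saturation

**Proposition.** *Let $\mathcal K$ be a compact subset of $\{(\rho,b,Y):\rho,b\ge0,\ T(\rho,b)<Y\le1\}$. There is $p>0$ such that $N\ge p$ on $\Lambda\mathcal K$ for all large $\Lambda$.*

We first treat dipoles with size in $I$. Define

$$\underline N(Y,R)=\inf\{N(g,Y'):\ r\in I,\ b\le R,\ Y\le Y'\le\Lambda\}.$$

Call $(t,\ell,\kappa)$, with $t,\ell\ge0$, a *step* if there are $p>0$ and $R_0$ such that

$$\underline N(Y+t,R+\ell)\ge\min\{e^\kappa\underline N(Y,R),\,p\}\qquad(R\ge R_0,\ 0\le Y\le\Lambda-t).$$

**Lemma 3.** *If $\omega,\mu\ge0$ and $E=E(\omega,\mu)>0$, there is a step with $\kappa>\omega t-\mu\ell$.*

*Proof.* Bounded functions with compact support in $0<r<1$ are dense, so one of them has a non-zero spectral component above $E/2$. Since $e^{sA}$ preserves positivity, $\langle1_J,e^{sA}1_J\rangle\ge ce^{sE/2}$ for some compact size interval $J$.

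Let $M_s^\epsilon$ be the mean counting measure of $(\eta_j,\boldsymbol\Delta_j=\boldsymbol b_j-\boldsymbol b)$ over $j\in Z_s$ with $r_j\in J$, integrated with $[dr]$ over initial sizes in $J$. Its Laplace transforms converge as $\epsilon\to0$, by Lemma 1(ii). Lemma 1(i) with $\gamma=1/2$ and $\omega=-1/4$ gives

$$\int e^{\eta/4+(\mu+1)|\boldsymbol\Delta|}\,dM^\epsilon_s\le Ce^{Cs}.$$

So $M^\epsilon_s$ has a weak limit $M_s$, and $\int e^{-\omega\eta+\mu|\boldsymbol\Delta|}dM_s\ge ce^{sE/2}$. For large $C'$, the region $\eta+|\boldsymbol\Delta|>C's$ contributes at most $1$ to this integral.

Cover the rest by $O(s^3)$ open unit balls. One of them, centered at $(t_0,\boldsymbol D)$, has mass at least

$$M=c\,s^{-3}\exp\big(sE/2+\omega t_0-\mu|\boldsymbol D|\big).$$

After reducing $c$, this holds for all small $\epsilon$. By rotation invariance it holds for every direction of $\boldsymbol D$.

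Put $\ell=|\boldsymbol D|$ and let $R\ge\ell+1$. Given $b\le R+\ell$, direct $\boldsymbol D$ so that $|\boldsymbol b+\boldsymbol D|\le R$. Lemma 2 supplies a descendant near $\boldsymbol b$ with density bounded below on $J$. Its descendants counted by the ball have $b_j\le R+2$. By Lemma 2 again, each of them has $N\ge c\,\underline N(Y,R)$ if its remaining rapidity exceeds $Y+C$.

Equation (4.6) now gives a step with $t=t_0+C$ and $\kappa=\ln M-C$, where $C$ does not depend on $s$. Take $s$ large. ∎

Taking $\omega=\mu=0$ gives a step with $\kappa>0$. For rapidities in $[0,t]$, holding the dipole nearly unchanged gives $N\ge ce^{-mR}$. Therefore

$$\underline N(0,R)\ge\min\{ce^{-mR},\ e^\kappa\underline N(0,R),\ p\}.$$

For $\epsilon>0$ we have $\underline N(0,R)>0$, so the middle entry cannot be the minimum. It follows that

$$\underline N(0,R)\ge ce^{-mR}.\tag{4.9}$$

**Lemma 4.** *Let $0\le t<1$ and $\kappa\le0$, and suppose $\kappa\le\omega t-\mu_m(\omega)b$ for all $\omega\ge\omega_0$. Then, for small $\nu>0$ and large $\Lambda$,*

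$$\underline N\big(\Lambda(t+\nu),\Lambda b\big)\ge e^{\Lambda(\kappa-\nu)}.$$

*Proof.* Form the closed convex cone generated by all steps and by $(0,1,-m)$, $(1,0,0)$, $(0,-1,0)$, $(0,0,-1)$. Suppose $(t,b,\kappa)$ lies outside it. By separation there are $\omega,\mu,\xi\ge0$ such that $\xi\kappa'\le\omega t'-\mu\ell'$ on the cone, while $\xi\kappa>\omega t-\mu b$.

The generator $(0,1,-m)$ gives $\mu\le\xi m$. So $\xi=0$ is impossible, and we may take $\xi=1$. Lemma 3 then forces $E(\omega,\mu)\le0$. Thus $\omega\ge\omega_0$ and $\mu\le\mu_m(\omega)$, contrary to the hypothesis.

Hence there are finitely many steps and weights $a_i\ge0$ with

$$\sum_{i\ge1} a_it_i\le t+\nu,\qquad a_0+\sum_{i\ge1} a_i\ell_i\ge b,\qquad -ma_0+\sum_{i\ge1} a_i\kappa_i\ge\kappa-\nu/2.$$

Start from (4.9) with $R=a_0\Lambda+C$. Apply step $i$ a total of $\lfloor a_i\Lambda\rfloor$ times, taking those with $\kappa_i<0$ first. In this order the resulting bound is at least $\min\{p,\ ce^{\Lambda(\kappa-\nu/2)}\}$. ∎

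*Proof of the Proposition.* Take a point of $\mathcal K$ with $\rho>0$. Choose $b'>b$ and $Y'<Y$ with $T(\rho,b')<Y'$. We divide $Y'$ between growth in size and transport in $b$.

Extend $\hat\mu$ linearly to $[0,\omega_0]$, with $\hat\mu(0)=0$. Its graph bounds the convex hull of the origin and the region under $\mu_m$, so $\hat\mu$ is concave and non-decreasing. The convex function

$$G(\omega)=\omega Y'-\gamma(\omega)\rho-\hat\mu(\omega)b'\ \ge\ \big(Y'-T(\rho,b')\big)\,\omega$$

has a positive minimum on $[\omega_0,\infty)$. The minimizer $\omega$ is interior, because $\gamma'(\omega_0)=\infty$. There $Y'=t_1+t_2$, where $t_1=\rho\gamma'(\omega)$ and $t_2/b'$ is the slope of a supporting line of $\hat\mu$. Put

$$\kappa_1=\omega t_1-\gamma(\omega)\rho,\qquad\kappa_2=\omega t_2-\hat\mu(\omega)b'.$$

The supporting line gives $\kappa_2\le\omega't_2-\hat\mu(\omega')b'$ for all $\omega'\ge0$. Thus $\kappa_2\le0$, and Lemma 4 applies to $(t_2,b',\kappa_2)$. Also $\kappa_1+\kappa_2=G(\omega)>0$, so $\kappa_1>0$.

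Now evolve a small dipole for a fixed large time $s$. Lemma 1(i) and Duhamel's formula show that $e^{s\mathcal L_\omega}f/f\to e^{s(\bar\alpha_S\chi-\omega)}$ as $r,\epsilon\to0$, on an open set of parameters.

Weight each descendant by $(r_j/r)^{2\gamma(\omega)}e^{-\omega\eta_j}$. The weighted mean measure of $(\ln(r_j^2/r^2),\eta_j,\boldsymbol\Delta_j)$ then tends to a probability law with $\boldsymbol\Delta=0$. Its other two coordinates have variances $O(s)$ and means

$$\ell_s=s\bar\alpha_S\partial_\gamma\chi,\qquad t_s=s(1-\bar\alpha_S\partial_\omega\chi)=\gamma'(\omega)\ell_s.$$

Select the descendants within $C\sqrt s$ of these means that have $|\boldsymbol\Delta_j|<1$. By Chebyshev's inequality, for $r$ below some $r_*\le1/4$, their mean number is at least $\exp(\omega t_s-\gamma(\omega)\ell_s-C\sqrt s)$. This exceeds $2$ for large $s$, since $\kappa_1>0$.

Start at logarithmic size $\Lambda\rho$ and repeat the selection $\lfloor(\Lambda\rho-\ln r_*^{-2})/(\ell_s+C\sqrt s)\rfloor$ times. The selected sizes stay below $r_*$. The final dipoles have $\ln r^{-2}=O(\Lambda/\sqrt s)$, impact parameter $\Lambda b+O(\Lambda/s)$, and remaining rapidity $\Lambda(Y-t_1)+O(\Lambda/\sqrt s)$.

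One splitting into $I$, followed by Lemma 4, bounds their amplitude below by $\exp[\Lambda(\kappa_2-\nu)-O(\Lambda/\sqrt s)]$. Applying (4.6) to each selection in reverse order gives

$$N\ge\min\big\{p,\ \exp[\Lambda(\kappa_1+\kappa_2-\nu)-O(\Lambda/\sqrt s)]\big\}=p$$

for small $\nu$ and large $s$. The strict margins make this valid in a neighborhood of the chosen point.

Finally, a dipole of any size emits one with $u\in[\nu\Lambda,\nu\Lambda+1]$ in unit time with probability bounded below. This extends the bound to neighborhoods of points with $\rho=0$. Compactness completes the proof. ∎

### 4.4 The saturation region

We prove part (b) at rapidity $\Lambda$. By part (a) we may assume $\rho,b=O(\Lambda)$. Fix a small $\nu>0$ and follow the line of larger daughters.

**Lower bound on $S$.** Forbid all splittings at $(s,u)$, $s\le\Lambda$, for which

$$u<\nu\Lambda\quad\text{or}\quad\Lambda-s-\vartheta u\ge T(\rho+u,b)-\nu\Lambda.$$

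The Poisson probability of this event is at least $\exp[-\Phi-C\nu\Lambda^2-C\Lambda]$.

With conditional probability tending to one, the remaining splittings change the dipole by $o(1)$. Each emitted dipole then has $N\le e^{-c\Lambda-cu}$, by part (a). The expected sum of these bounds tends to zero. The dipole we follow ends with $S_{\rm in}\ge c$. Equation (4.5) gives

$$-\ln S\le\Phi+C\nu\Lambda^2+O(\Lambda).$$

**Upper bound on $S$.** Put $u_0=10\ln\Lambda$ and

$$\phi(Y)=\bar\alpha_S\int_{u_0}^\infty du\,\big[Y-\vartheta u-T(\rho+u,b)-\nu\Lambda\big]_+,\qquad\phi_n(Y)=\phi\big(Y-n(u_0+2)\big).$$

Consider dipoles whose logarithmic size and impact parameter are at most $\rho+o(\Lambda)$ and $b+o(\Lambda)$. For such dipoles we prove inductively that

$$S(g,Y)\le C_n\,e^{-\theta_n\phi_n(Y)}\qquad(Y\le\Lambda).\tag{4.10}$$

Each induction step reduces the allowed margins by $O(\ln\Lambda)$. We use $O(\ln\Lambda)$ steps, so the total loss is $o(\Lambda)$. The Proposition gives $S\le1-p$ wherever $\phi>0$. This is the case $n=0$, with $C_0=1$ and $\theta_0=c\Lambda^{-2}$.

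Follow the dipole until the time $s_*$ of its first splitting with $u\le u_0$, or until $\phi_{n+1}(Y-s)$ vanishes. Let $X=\sum e^{-u/2}$, summed over the earlier splittings. The Poisson formula gives $\mathbb Ee^{\Lambda^5X}\le e^{C\Lambda}$, so

$$\mathbb P(X>1/\Lambda)\le e^{C\Lambda-\Lambda^4}.$$

Outside this event, the dipole changes by only $O(1/\Lambda)$ before $s_*$.

Count the emissions whose $u$ contributes to $\phi_{n+1}(Y-s)$. Each has $S\le1-p$, by the Proposition. They occur at a rate of at least $H\phi_{n+1}'(Y-s)$, where $H$ is the fraction of directions allowed by the cutoff on large dipoles. We may always take $H=1/2-o(1)$, because emissions that shrink the parent are allowed. For $r\le1/2$ we may take $H=1$.

If $\mathcal N$ is the number of these emissions, the exponential martingale of a counting process gives

$$\mathbb E\Big[(1-p)^{\mathcal N}e^{pH[\phi_{n+1}(Y)-\phi_{n+1}(Y-s_*)]}\Big]\le1.$$

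At $s_*$, the hypothesis (4.10) applies to both daughters. Their product is at most $C_n^2e^{-2\theta_n\phi_{n+1}(Y-s_*)}$. If we stopped because $\phi_{n+1}$ vanished, the same bound on the remaining factor is trivial. Hence (4.10) holds for $n+1$, with

$$\theta_{n+1}=\min\{2\theta_n,\,pH\},\qquad C_{n+1}=C_n^2+e^{-\Lambda^3}.$$

After $2\log_2\Lambda+O(1)$ steps, $C_n\le2$ and $\theta_n=p/2-o(1)$. In particular $S\le e^{-c\Lambda^2}$ on every set $\Lambda\mathcal K$, so the Proposition holds with $p$ arbitrarily close to one.

Repeating the induction with such a $p$ brings $\theta_n$ arbitrarily close to $1/2$. One further step, for $r\le1/2$, brings it arbitrarily close to $1$. Since $\phi_n(\Lambda)\ge\Phi-C\nu\Lambda^2-o(\Lambda^2)$, letting $\nu\to0$ proves (4.2). ∎

### 4.5 Observables and the closed form

*Proof of Corollary 1.* Rescale $\rho$ and $b$ by $Y$. By the Theorem, $N$ tends almost everywhere to the indicator of $T<1$, and (4.1) justifies dominated convergence. At fixed $r$ the limit is the disk $b<v$, which gives $\sigma_{\rm dip}$ and $B_D$. For $F_2$, insert $d^2r/r^2=\pi\,d\rho$ into Eq. (2.2). ∎

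*Proof of Corollary 2.* The statements about $v$ and $\hat\mu$ follow from Eqs. (3.4) and (3.6), because $\mu(\omega)$ is finite, continuous and non-decreasing. It remains to show that (4.4) implies $V\le0$ at $(\omega_0,m)$, since then $E(\omega_0,m)\le0$.

Put $\gamma_0=(1-\vartheta\omega_0)/2$. Without the cutoff $w$ and at $\mu=0$, Eq. (3.2) says that $V=0$. The integrand removed by $w$ is $f_1+f_2-1$, where $f_i=(r_i/r)^{2\gamma_0}e^{-\omega_0\delta_i}$. It is at least the sum of $f_i-1$ over the daughters with $r_i\ge1$. So the cutoff lowers $V$ by at least

$$\bar\alpha_S\int_0^{r^2}dy\,\frac{y^{-\gamma_0}-1}{1-y}\ \ge\ \bar\alpha_S\big[\psi(1)-\psi(1-\gamma_0)\big]r^{2-2\gamma_0}=\frac{\omega_0}{2}\,r^{1+\vartheta\omega_0}.$$

For the inequality, rescale $y$ by $r^2$ and use that $(1-y^{\gamma_0})/(1-y)$ is decreasing.

For $|x|\le1$ we have $\cosh(mx/2)-1\le x^2[\cosh(m/2)-1]$. Also $r_</r_>\le r/r'$. So the hyperbolic cosine raises $V$ by at most

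$$\frac{\bar\alpha_S}{\pi}\Big(\cosh\frac m2-1\Big)\int_{r'<1}d^2r'\Big(\frac r{r'}\Big)^{1+\vartheta\omega_0}=\frac{2\bar\alpha_S\,[\cosh(m/2)-1]}{1-\vartheta\omega_0}\,r^{1+\vartheta\omega_0}.$$

Comparing the two bounds gives (4.4). ∎

## 5. Summary

We have derived the saturation scale, the approach to unitarity and the Froissart coefficient from the non-linear, impact-parameter dependent equation (3.1). The derivation uses no leading-twist, diffusion or local-in-$b$ approximation. For the parameters of Ref. [1] and the confinement length of Ref. [8], the exponential profile is replaced at high energy by

$$\ln(a^2Q_s^2)=\min_{\omega\ge\omega_0}\frac{\omega Y-mb}{\gamma(\omega)}+o(Y).$$

The right side contains no additional parameter.

The results concern the leading asymptotics at fixed coupling, with a sharp cutoff as the model of confinement. Of the NLO corrections, only the resummed double logarithms are included. We have not evaluated $\mu(\omega)$ numerically or tested whether the new profile improves the fit at HERA energies.
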